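# A short proof of the Cao–Toda formula for perverse coherent systems on Calabi–Yau 4-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Toda computed, in every stability chamber, the primary invariants of perverse coherent systems for a contraction of a Calabi–Yau 4-fold with a curve of conifold points. We give a short proof that treats all chambers at once. After pullback to a suitable generically finite cover of any subvariety of the moduli space, the insertion is a sum of at most $n$ classes of square zero, where $n$ is the complex virtual dimension. Its $n$-th power can then be read off.

## 1. Introduction

### The theorem

Let $X$ be a smooth complex projective Calabi–Yau 4-fold. Let $f:X\to Y$ be a projective birational contraction which contracts an irreducible surface $E$ to a curve $C$, and assume that
$$\widehat{\mathcal O}_{Y,c}\cong R:=\mathbb C[[x,y,z,w,u]]/(xy-zw)\qquad\text{for all }c\in C.$$
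Then $C$ is smooth and $p=f|_E:E\to C$ is a $\mathbb P^1$-bundle (see §2). Write $\ell_c$ for its fibres and $\ell$ for their homology class.

Let $\mathcal A$ be the category of those perverse coherent sheaves $F\in{}^{-1}\mathrm{Per}(X/Y)$, in the sense of Bridgeland [B], that are supported over finitely many points of $Y$. The one-cycle $[F]=\sum(-1)^i[\mathcal H^i(F)]$ has class $d(F)\ell$ for an integer $d(F)$, the *degree*. For $\Theta=(\theta_0,\theta_1)\in\mathbb R^2$ put
$$\Theta(F)=\theta_0\chi(F)+\theta_1\big(\chi(F)-d(F)\big).$$
A *pair* (or perverse coherent system) consists of $F\in\mathcal A$ and $s:\mathcal O_X\to F$. It is *stable* if

* **(S1)** $\Theta(F')<0$ for all $0\ne F'\subseteq F$;
* **(S2)** $\Theta(F')<\Theta(F)$ for all $F'\subsetneq F$ through which $s$ factors.

Semistability is defined by the weak inequalities. The *walls* are the lines $v_0\theta_0+v_1\theta_1=0$, where $(v_0,v_1)\in\mathbb Z_{\ge0}^2\setminus\{0\}$ and $|v_0-v_1|\le1$. Throughout, $\Theta$ lies on no wall, so semistable pairs are stable (Lemma 1).

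We recall the definition of the invariants from [CT]. Stable pairs with $\operatorname{ch}F=(0,0,0,\beta,n)$ form a projective scheme $P=P_n^\Theta(X,\beta)$ [NN, Y], with a universal pair $\mathcal O\to\mathbb F$. Regarding pairs as complexes gives $P$ a $(-2)$-shifted symplectic structure [PTVV]. An orientation then gives a class $[P]^{\rm vir}\in H_{2n}(P,\mathbb Z)$ [BJ], which changes sign when the orientation is reversed. For $\gamma\in H^4(X,\mathbb Z)$ put
$$\tau=\pi_{P*}\big(\pi_X^*\gamma\cup\operatorname{ch}_3\mathbb F\big),\qquad P^\Theta_{n,\beta}(\gamma)=\int_{[P]^{\rm vir}}\tau^n,\qquad N=\int_E\gamma .$$
As in [CT], this definition presupposes an orientation. (The orientability theorem cited there has since been corrected; see [JU, Theorem 13.7].) We use nothing about orientations beyond their existence.

Define $\Sigma\subseteq\{1,-1\}$ by
$$1\in\Sigma\iff\theta_0<0,\qquad -1\in\Sigma\iff\theta_0+2\theta_1<0.$$

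**Theorem** (Cao–Toda [CT, Theorem 1.2]). *There is a choice of orientations such that, for every $\gamma$,*
$$\sum_{n\in\mathbb Z,\ f_*\beta=0}P^\Theta_{n,\beta}(\gamma)\,\frac{q^n}{n!}\,Q^\beta=\exp\Big(Nq\sum_{e\in\Sigma}e\,Q^{e\ell}\Big).$$

The four cases listed in [CT] are $\Sigma=\{1\}$, $\{1,-1\}$, $\{-1\}$ and $\emptyset$.

### Previous work and what is new

The only earlier proof I know of is that of [CT]. Park [P] later related pair and sheaf invariants for irreducible or coprime classes, and Karpov–Thimm [KT] proved a general formula for Pandharipande–Thomas pairs with $n=0,1$. Bojko–Kuhn–Liu–Thimm [BKLT] proved a general wall-crossing formula, leaving its curve-counting applications to future work. None of these results is used here.

The proof in [CT] classifies all stable representations of a quiver. It then identifies the relevant pairs chamber by chamber, using the derived equivalence with the flop of $X$. To evaluate $\tau^n$, it represents $\gamma$ by $n$ cycles in general position, cancels their oppositely signed intersections with $E$, and counts incident pairs with multiplicities. Finally it uses the vanishing of an obstruction group $\operatorname{Ext}^2$.

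The present proof is simpler in three ways.

1. **One identity replaces the incidence count.** Lemma 4 gives both the vanishing of all unwanted contributions and the value, with its sign, of the remaining one. It needs no representatives of $\gamma$, no transversality and no cancellation.
2. **The general classification, the flop and the division into chambers are removed.** The walls come from a dimension count (Lemma 1). The only pairs we identify have $\chi=1$ (Lemma 3).
3. **No obstruction group is computed.** The argument that shows these pairs are unique also gives their tangent spaces.

From [CT] I keep the local quiver, the decomposition of a pair by support, the two test subobjects in Lemma 3, and the idea of using that the virtual class is algebraic. Every lemma needed is proved below.

### Results used

Besides standard algebraic geometry, including resolution of singularities, we use two general results. Both are also used in [CT].

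**Van den Bergh** [V, Theorem B and Corollary 3.2.8]. Let $\hat X$ be projective over $R$, with closed fibre $\mathbb P^1$ and $\mathbf R\Gamma(\mathcal O_{\hat X})=R$. Then the degree gives $\operatorname{Pic}\hat X\cong\mathbb Z$. If $H^1(\hat X,\mathcal O(-1))=0$, then $\mathbf R\mathrm{Hom}(\mathcal O\oplus\mathcal O(1),-)$ identifies ${}^{-1}\mathrm{Per}(\hat X/R)$ with the finitely generated modules over $\operatorname{End}(\mathcal O\oplus\mathcal O(1))$.

**Oh–Thomas** [OT1, §§3–4], [OT2, Theorem 4]. Let $P$ be projective, oriented and $(-2)$-shifted symplectic, of real virtual dimension $2n$. Its virtual tangent complex is a self-dual complex of vector bundles $B\to W\to B^*$ with $2\operatorname{rk}B-\operatorname{rk}W=2n$. The intrinsic normal cone gives an isotropic cone $\mathfrak C\subset W$, and over $\mathbb Q$ the class $[P]^{\rm vir}$ is that of the algebraic $n$-cycle $\sqrt{0_W^!}\,[\mathfrak C]$. The operator $\sqrt{0_W^!}$ commutes with restriction to open subsets. For a cone in a maximal isotropic subbundle $\Lambda$, it is the Gysin map $0^!_\Lambda$ up to sign.

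## 2. Pairs over one point

The category $\mathcal A$ is the direct sum of the subcategories $\mathcal A_y$ of objects supported over $y\in Y$. For $y\notin C$ these objects are sheaves of finite length, and have degree $0$. We now describe $\mathcal A_c$ for $c\in C$.

Let $X_0$ be the total space of $\mathcal O_{\mathbb P^1}(-1)^{\oplus2}\oplus\mathcal O_{\mathbb P^1}$, with homogeneous coordinates $b_1,b_2,a_1,a_2,u$ of degrees $1,1,-1,-1,0$. Setting $(x,y,z,w)=(a_1b_1,a_2b_2,a_1b_2,a_2b_1)$ gives, after base change, a small resolution of $\operatorname{Spec}R$. Its Picard group is $\mathbb Z$, so $\operatorname{Cl}(R)=\mathbb Z$. Any small projective resolution is the Proj of the section ring of an ample divisor, so it is determined by the sign of that divisor in $\operatorname{Cl}(R)$. Exchanging $z$ and $w$ reverses this sign. Hence $X\cong X_0$ over $\operatorname{Spec}\widehat{\mathcal O}_{Y,c}$. In particular $C$ is smooth and $p$ is a $\mathbb P^1$-bundle.

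Objects of $\mathcal A_c$ depend only on the formal neighbourhood of $\ell_c$. By Van den Bergh's theorem, the functor
$$F\longmapsto V=(V_0,V_1)=\big(H^0(F),\,H^0(F(-1))\big)$$
identifies $\mathcal A_c$ with the category of finite-dimensional nilpotent representations
$$a_1,a_2:V_0\to V_1,\qquad b_1,b_2:V_1\to V_0,\qquad u:V_i\to V_i,$$
in which $u$ commutes with all arrows and
$$a_1b_ja_2=a_2b_ja_1,\qquad b_1a_ib_2=b_2a_ib_1. \tag{1}$$
This is the conifold presentation of [S] with a central variable added. It holds because a monomial of degree $0$ or $\pm1$ is a power of $u$ times an alternating word, unique up to reordering the $a$'s and the $b$'s.

We have $\dim V_0=\chi(F)$ and $\dim V_1=\chi(F)-d(F)$, so $\Theta(F)=\theta_0\dim V_0+\theta_1\dim V_1$. A section of $F$ is a vector $s\in V_0$. Write
$$a=(a_1,a_2):V_0^{\oplus2}\to V_1,\qquad b=(b_1,b_2):V_1\to V_0^{\oplus2}.$$

The first lemma is needed only to ensure that the invariants are defined.

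**Lemma 1.** *Every semistable pair is stable.*

*Proof.* Equality in (S1) or (S2) gives a nonzero object $G$, namely $F'$ or $F/F'$, with $\Theta(G)=0$ and $\Theta\le0$ on its subobjects. Let $V\subseteq G$ be minimal among the nonzero subobjects with $\Theta(V)=0$. A nonzero endomorphism of $V$ has $\Theta(\mathrm{im})=-\Theta(\ker)\ge0$, so it is surjective. Thus $\operatorname{End}V=\mathbb C$, and $V$ is indecomposable. We show that $|d(V)|\le1$, which puts $\Theta$ on a wall.

We may assume $V\in\mathcal A_c$ with $c\in C$. The maximal ideal of $R$ acts by nilpotent endomorphisms, hence by zero. So $u$, $a_ib_j$ and $b_ja_i$ all vanish. Write $V_i=I_i\oplus J_i$, where $I_i$ is the sum of the images of the arrows into $V_i$. Then $V=(I_0,J_1)\oplus(J_0,I_1)$ as a representation, so $a=0$ or $b=0$. With $v_i=\dim V_i$, the subspace $\operatorname{End}V\subseteq\operatorname{End}V_0\oplus\operatorname{End}V_1$ is therefore cut out by $2v_0v_1$ linear equations. Hence $1\ge(v_0-v_1)^2=d(V)^2$. ∎

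A pair is a direct sum of pairs $(F_y,s_y)$ with $F_y\in\mathcal A_y$. Call those with $F_y\neq0$ its *components*. Its one-cycle is $\sum_{c\in C}d(F_c)\ell_c$.

**Lemma 2.** *A pair is stable if and only if its components are stable. Each component of a stable pair has $s_y\ne0$, and hence $\chi(F_y)\ge1$.*

*Proof.* Subobjects split over the points $y$ and $\Theta$ is additive, which gives the first claim. If $s_y=0$, then (S1) gives $\Theta(F_y)<0$ and (S2) gives $\Theta(F_y)>0$. Finally, $\chi(F_y)=\dim H^0(F_y)$. ∎

**Lemma 3.** *Let $c\in C$ and let $e$ be a nonzero integer. A stable pair with $F\in\mathcal A_c$, $\chi(F)=1$ and $d(F)=e$ exists if and only if $e\in\Sigma$. It is then unique, and $\operatorname{Ext}^1(F,F)=\mathbb C$.*

*Proof.* For such a pair $V_0=\mathbb Cs$ and $\dim V_1=1-e\ne1$. Also $\theta_1\ne0$, since $\theta_1=0$ is a wall. If $\theta_1>0$, then (S1) for the subobject $(0,\ker b)$ shows that $b$ is injective. If $\theta_1<0$, then (S2) for $(V_0,\operatorname{im}a)$ shows that $a$ is surjective. So $\dim V_1\in\{0,2\}$, that is, $e=\pm1$, and one of the following holds:

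* (i) $V_1=0$;
* (ii) $\theta_1<0$ and $a$ is bijective;
* (iii) $\theta_1>0$ and $b$ is bijective.

The case is determined by $e$ and $\Theta$. The inequality $\Theta(V)<0$ from (S1) says exactly that $e\in\Sigma$.

Now consider representations of these three types with $V_0$ of any dimension. If $a$ is bijective, then (1) reads $a(b_ja_2v,-b_ja_1v)=0$. This gives $b_ja=0$, and so $b=0$. By transposition, if $b$ is bijective then $a=0$. Thus for each type, $V\mapsto(V_0,u)$ is an equivalence with the finite-dimensional nilpotent $\mathbb C[u]$-modules. Each type is also closed under extensions. So each contains exactly one $V$ with $\dim V_0=1$, and for this $V$,
$$\operatorname{Ext}^1(V,V)=\operatorname{Ext}^1_{\mathbb C[u]}(\mathbb C,\mathbb C)=\mathbb C.$$
The nonzero section is unique up to an automorphism of $V$.

It remains to check stability when $\Theta(V)<0$. In case (i), $V$ is simple. In case (ii), a proper subobject has $V_0'=0$, so it does not contain $s$ and has $\Theta(V')=\theta_1\dim V_1'$. In case (iii), a nonzero subobject has $V_0'=V_0$, so $\Theta(V')=\Theta(V)-\theta_1\dim(V_1/V_1')$. In each case (S1) and (S2) follow. ∎

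Denote this pair by $L_e(c)$. *For fixed $e\in\Sigma$, these pairs form a family over $C$.* Indeed, let $M=P_1^\Theta(X,e\ell)_{\rm red}$. The derived direct image of $\mathbb F$ on $Y\times M$ is a flat family of sheaves of length one, so it defines a morphism $M\to Y$. By Lemmas 2 and 3 this is a bijection onto $C$. Since $M$ is reduced and projective and $C$ is smooth, $M\cong C$.

## 3. The insertion is a sum of square-zero classes

Let $\omega\in H^2(C,\mathbb Q)$ be the class of a point.

**Lemma 4.** *Let $T$ be a smooth projective variety, with morphisms $h:T\to P$ and $g_1,\dots,g_k:T\to C$, and let $d_1,\dots,d_k\in\mathbb Z$. Suppose that for general $t\in T$ the pair $h(t)$ has one-cycle $\sum_jd_j\ell_{g_j(t)}$. Then*
$$h^*\tau=N\sum_{j=1}^kd_j\,g_j^*\omega\qquad\text{in }H^2(T,\mathbb Q).$$

*Proof.* Let $\mathbb G$ be the derived pullback of $\mathbb F$ to $X\times T$. Its support has fibres of dimension at most one over $T$. So the support has codimension at least $3$, and each of its components of codimension $3$ dominates $T$.

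The class $\operatorname{ch}_3\mathbb G$ is therefore that of the codimension-$3$ cycle $\Gamma=\sum(-1)^i[\mathcal H^i(\mathbb G)]$ [F, Example 15.2.16], and $\Gamma$ is determined by its general fibre over $T$. By generic flatness this fibre is the one-cycle of $h(t)$. Hence
$$\Gamma=\sum_jd_j[E_j],\qquad E_j=E\times_{C,g_j}T\subset X\times T.$$
Integration along the fibres of $p$ commutes with base change, so
$$\pi_{T*}\big(\pi_X^*\gamma\cup[E_j]\big)=g_j^*\,p_*(\gamma|_E)=N\,g_j^*\omega .$$
Multiplying by $d_j$ and summing gives the lemma. ∎

Since $\omega^2=0$, it follows that
$$h^*\tau^n=\begin{cases}0&\text{if }k<n,\\[2pt] n!\,N^n\,d_1\cdots d_n\;g_1^*\omega\cdots g_n^*\omega&\text{if }k=n.\end{cases}\tag{2}$$

## 4. Proof of the theorem

We may assume $n\ge0$ and $\beta=d\ell$, since otherwise $P$ is empty. By Lemma 2, a pair in $P$ has at most $n$ components. Let $U\subseteq P$ be the set of pairs with $n$ components of nonzero degree. Each such component has $\chi=1$. By Lemmas 2 and 3, $U$ therefore consists exactly of the pairs
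$$L_{e_1}(c_1)\oplus\dots\oplus L_{e_n}(c_n),\qquad c_j\in C\text{ distinct},\quad e_j\in\Sigma,\quad \textstyle\sum e_j=d. \tag{3}$$
Here $n_\pm=(n\pm d)/2$ of the $e_j$ equal $\pm1$. Expanding the exponential, we must show that
$$\int_{[P]^{\rm vir}}\tau^n=\begin{cases}(-1)^{n_-}\dfrac{n!}{n_+!\,n_-!}\,N^n&\text{if }U\ne\emptyset,\\[6pt]0&\text{if }U=\emptyset.\end{cases}\tag{4}$$
Write the Oh–Thomas cycle as $\sum m_Z[Z]$, a finite sum over irreducible $n$-dimensional subvarieties $Z\subseteq P$.

**Step 1: $\int_Z\tau^n=0$ unless $Z\subseteq\overline U$.** The image in $Y\times P$ of the support of $\mathbb F$ is finite over $P$. So at the generic point of $Z$, after a finite field extension $K/\mathbb C(Z)$, the one-cycle of $\mathbb F$ is $\sum_{j=1}^kd_j\ell_{g_j}$, with $d_j\ne0$ and distinct $g_j\in C(K)$. Choose a smooth projective variety $T$ with function field $K$ on which the induced rational maps $h:T\to Z$ and $g_j:T\to C$ are morphisms. Then Lemma 4 applies.

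A general pair in $Z$ has exactly $k$ components of nonzero degree, so $k\le n$. If $k=n$, then $Z\subseteq\overline U$. If $k<n$, then (2) gives $\deg(h)\int_Z\tau^n=0$.

This proves (4) when $U=\emptyset$. Assume from now on that $U\neq\emptyset$.

**Step 2: the integral over $\overline U$.** Fix $e_1,\dots,e_n$ as in (3). Then (3) defines a morphism from the complement of the diagonals in $C^n$ to $P$. Its image is $U$, and each nonempty fibre has $n_+!\,n_-!$ points. So $\overline U$ is irreducible of dimension $n$.

Resolve the rational map $C^n\dashrightarrow P$. We obtain a smooth projective $T$, a birational morphism $(g_1,\dots,g_n):T\to C^n$, and a morphism $h:T\to\overline U$ of degree $n_+!\,n_-!$. Since $\int_Tg_1^*\omega\cdots g_n^*\omega=1$, formula (2) gives
$$n_+!\,n_-!\int_{\overline U}\tau^n=n!\,N^n\,e_1\cdots e_n=(-1)^{n_-}\,n!\,N^n .$$

**Step 3: $m_{\overline U}=\pm1$.** Let $(F,s)\in U$. The $n$ components of $s$ span $H^0(F)$, so $H^0(F)=\operatorname{End}(F)\cdot s$. Hence a first-order deformation of $(F,s)$ is trivial as soon as the underlying deformation of $F$ is trivial. The tangent space of $P$ at $(F,s)$ thus embeds in $\operatorname{Ext}^1(F,F)$. This is $\mathbb C^n$ by Lemma 3, because the components have disjoint supports. As $\dim\overline U=n$, some dense open subset $U'\subseteq\overline U$ is a smooth open subscheme of $P$.

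Over $U'$ the isotropic cone $\mathfrak C$ is the subbundle $B/T_{U'}\subset W$. It has rank $\operatorname{rk}B-n=\frac12\operatorname{rk}W$, so it is maximal isotropic. The Oh–Thomas cycle therefore restricts to $\pm0^!_{\mathfrak C}[\mathfrak C]=\pm[U']$, and $m_{\overline U}=\pm1$.

Reverse the orientation of $P$ if necessary, so that $m_{\overline U}=1$. This choice does not depend on $\gamma$. Steps 1 and 2 now give (4), and the theorem follows. ∎
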